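# Better-Than-2 Approximations for Intersecting Family Cover and Rooted Connectivity Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Intersecting Family Cover, one must cross every set of an intersecting family with as few undirected links as possible, chosen from a given set. The problem contains Tree and Connectivity Augmentation. It also contains the task of raising the rooted connectivity of a directed or mixed graph by undirected links. Replacing each link by two arcs gives a classical 2-approximation. Better factors have been known only for special families, such as laminar and symmetric crossing families, which can be represented by a tree or a cactus.

We give a combinatorial 5/3-approximation for every intersecting family, and a 3/2-approximation when all links join leaves. We build on the method of Cecchetto, Traub, and Zenklusen for leaf-to-leaf cactus instances, which computes a matching without bad links and completes it by directed links. Our main new ingredients are two contraction operations that stay valid when other sets cross the contracted one. They remove the need for both the cactus and the leaf-to-leaf assumption.

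## 1 Introduction

Many augmentation problems in Network Design ask for a few new edges that cross all deficient cuts of a network. In the most basic ones, submodularity gives these cuts a common structure. A family $\mathcal F$ of nonempty subsets of a finite set $V$ is *intersecting* if
$$A,B\in\mathcal F,\ A\cap B\neq\emptyset\quad\Longrightarrow\quad A\cap B,\ A\cup B\in\mathcal F .$$
A *link* is an undirected edge on $V$. It *covers* a set if exactly one of its endpoints lies in that set. In **Intersecting Family Cover (IFC)**, we are given $\mathcal F$ and a link set $L$, and we seek a smallest subset of $L$ that covers every member of $\mathcal F$. For laminar families this is the Tree Augmentation Problem (TAP), so IFC is APX-hard [KKL04]. For the minimum cuts of an undirected graph that avoid a fixed root, it is the Connectivity Augmentation Problem (CAP).

The directed version of IFC can be solved exactly [Fra79]. Replacing each link by its two orientations therefore yields a 2-approximation, as does the primal-dual method [WGMV95]. Much work has gone into beating this factor for particular families.

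- For TAP, Nagamochi [Nag03] was the first to do so, and matching-based algorithms later reached 3/2 [EFKN09, KN16].
- For CAP, the barrier fell in [BGJ20]. The factor was then lowered to 1.393 [CTZ21], and to $1.5+\varepsilon$ for weighted links [TZ23].
- Nutov [Nut20] went below 2 for all symmetric crossing families, which also capture making a connected graph 2-vertex-connected. The best factor we know in the literature for these is 1.8596 [HJS23], and 5/3 for leaf-to-leaf instances [Nut21].

All these results rest on a tree or cactus representation of the cuts (see [DKL76, Nut20]). General intersecting families have no such representation. In any digraph, the nonempty vertex sets that avoid a root and have no entering arc form an intersecting family, and this already gives $2^{\Omega(|V|^2)}$ different families. Nor does the natural covering LP help. If $\mathcal F$ consists of all nonempty subsets of $V\setminus\{r\}$ and $L$ is a Hamiltonian cycle, the LP has value $|V|/2$, while every cover has at least $|V|-1$ links.

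This leaves the question of whether the factor 2 can be beaten on the whole class for which the directed argument works. To the best of our knowledge, this was open even for raising the rooted arc-connectivity of a digraph by undirected links. We answer the question affirmatively.

### 1.1 Preliminaries

We call the sets in $\mathcal F$ *members*. A *cover* is a link set that covers all members, and we assume that $L$ is a cover. The family is given by an oracle that, for a nonempty $X\subseteq V$, returns the smallest member $\operatorname{cl}(X)$ containing $X$, or reports that no member contains $X$.

The inclusion-wise minimal members are the *leaves*. A member that meets a leaf contains it, since their intersection is a member. We may therefore contract every leaf to a single vertex and delete the resulting loops. We denote the set of these vertices by $T$. Every member contains a leaf. An instance is *leaf-to-leaf* if all endpoints of links lie in $T$.

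By an *arc* we always mean an orientation of a link. An arc *enters* a set that contains its head but not its tail. A *directed cover* of a family is an arc set that enters each of its members. The links underlying a directed cover form a cover. Conversely, taking both orientations of every link in a cover gives a directed cover.

*Contracting* a member $S$ replaces $S$ by a single vertex. It keeps the members that contain $S$ or are disjoint from $S$, and drops the links with both endpoints in $S$. The resulting family $\mathcal F/S$ is intersecting. Its leaves are the new vertex and the old leaves outside $S$. We identify sets and links of a contracted instance with their preimages. Thus every member of a contracted instance, and in particular each of its leaves, is a member of the original family.

### 1.2 Our results

**Theorem 1.** *There is a deterministic 5/3-approximation algorithm for Intersecting Family Cover.*

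The main application concerns mixed graphs, which may have both directed and undirected edges. The *rooted connectivity* of a mixed graph with root $r$ is the largest $\lambda$ such that every other vertex can be reached from $r$ by $\lambda$ edge-disjoint paths. Undirected edges may be traversed in either direction.

**Corollary 2.** *There is a 5/3-approximation algorithm for increasing the rooted connectivity of a mixed graph by one, using a minimum number of undirected links from a given set.*

On leaf-to-leaf instances, the same algorithm has a stronger guarantee.

**Theorem 3.** *There is a deterministic 3/2-approximation algorithm for leaf-to-leaf instances of Intersecting Family Cover.*

As a by-product, both factors apply to symmetric crossing families, and the factor 5/3 applies to 2-vertex-connectivity augmentation (Section 3). All our results are for unit costs. We do not know whether 3/2 can be reached on all instances.

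### 1.3 Brief overview of main components

Our starting point is the method of Cecchetto, Traub, and Zenklusen [CTZ22] for leaf-to-leaf cactus instances. They compute a matching on the leaves that avoids certain *bad* links, and they complete it by directed links. The completion costs one unit per unmatched leaf and at most half a unit per matching link, because every remaining cut can be served either by an unmatched leaf or by two matching links together. What makes this work for crossing cuts is that the completion is directed. A leaf need not commit to one of its links in advance, and uncrossing shows that one arc per leaf is enough.

This feature survives in any intersecting family, and it is the basis of our algorithm. We use a narrower notion of bad link than [CTZ22], because a single link at a non-leaf vertex can rescue many nested links that are bad in their sense.

**Definition 4 (bad link).** A link $\{u,v\}$ between two leaves is *bad* if some member contains $u$, $v$, and no other leaf. In this case we write $W_{\{u,v\}}=\operatorname{cl}(\{u,v\})$.

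For a cover $H$, let $b(H)$ be the smaller of two numbers: the number of bad links in $H$, and the number of endpoints of links in $H$ that are not leaves, counted with multiplicity. We prove the following.

**Theorem 5.** *For any IFC instance, we can efficiently compute a cover $J$ such that every cover $H$ satisfies*
$$|J|\le\min\Big\{\tfrac53|H|,\ \tfrac32|H|+\tfrac12\,b(H)\Big\}.$$

Since $b(H)=0$ in a leaf-to-leaf instance, this implies Theorems 1 and 3.

Once links may end at non-leaves, there can be members that neither the matching nor the unmatched leaves can serve. We contract a minimal such member and treat it as a new unmatched leaf. This step and its credit analysis follow the *semi-closed trees* and *tickets* used for TAP by Even, Feldman, Kortsarz, and Nutov [EFKN09, KN16], which in turn build on [Nag03]. In a tree, bad links are their *twin links*. The use of a leaf matching also appears in [MN10].

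Two steps of the tree argument fail in our setting, and directed completions repair both.

1. In a tree, one covers the contracted part at once and forgets it. In an intersecting family, other members may cross the contracted set. We postpone covering its inside until the rest of the solution has been directed. Exactly one arc then enters the set, and we show that the crossing members are covered at no extra cost (Lemma 10).

2. One configuration with three leaves may be too expensive to contract. In a tree, it is resolved by comparing how high two links reach [KN16], but in our setting their reaches can be incomparable. We contract it into a *restricted leaf*, which records the links through which it can be entered cheaply.

### 1.4 Organization of paper

Section 2 presents the algorithm and proves Theorem 5. Section 3 derives the applications. Appendix A explains how to implement the algorithm with the oracle.

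## 2 The matching-based algorithm

The algorithm maintains a contracted instance and a matching on its leaves. The links of this matching are called *pairs*. A pair is *light* if it belongs to the initial matching, and *heavy* if it was added later.

Unmatched leaves are *free*. A free leaf is either *ordinary* or *restricted*, and it has a set of *usable* links. For an ordinary free leaf, all incident links are usable. For a restricted leaf, the usable links are fixed when the leaf is created. Restricted leaves are never matched.

**Definition 6 (closed and special members).** A member $S$ of the current family is *closed* if it is covered neither by a pair nor by a usable link of a free leaf in $S$. A closed member is *special* if it has exactly three leaves: the two leaves of a light pair and one ordinary free leaf.

Let $n(S)$ be the number of pairs inside $S$ plus the number of free leaves in $S$. The algorithm keeps a counter $P$, which will bound the size of its solution.

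---

**Algorithm 1**

1. Compute a maximum matching $M$ among the links that join two leaves and are not bad. Its links are the light pairs. All other leaves are ordinary free leaves. Set $P=0$.

2. While some link joins two ordinary free leaves, make it a heavy pair.

3. If there is no closed member, go to step 4. Otherwise, let $S$ be an inclusion-wise minimal closed member.
   - **If $S$ is not special,** increase $P$ by $n(S)$ and contract $S$ to an ordinary free leaf.
   - **If $S$ is special,** increase $P$ by 1 and contract $S$ to a restricted leaf. A link $e$ covering $S$ is usable for this leaf if there is a link $f$ with both endpoints in $S$ such that $\{e,f\}$ covers all members contained in $S$.

   In both cases, discard the pairs inside $S$ and return to step 2.

4. Increase $P$ by the number of remaining pairs and free leaves. Construct a cover by undoing the contractions as in Section 2.2, and return it.

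---

A closed singleton can only be a restricted leaf without usable links, and step 3 then makes this leaf ordinary. Every other contraction decreases the number of vertices. Hence there are at most $2|V|$ iterations.

We will use two invariants throughout. Every original leaf lies in a current leaf. Moreover, the current non-leaf vertices and the leaves of light pairs are original vertices that have not been part of any contracted set.

The analysis consists of three lemmas. The first says that the counter is a valid bound.

**Lemma 7.** *In step 4, one can efficiently construct a cover of the original instance with at most $P$ links.*

To compare $P$ with a cover $H$, define an *end* of $H$ to be a link of $H$ together with one of its endpoints. The end is *at* that endpoint. The second lemma says that $M$ is large, apart from a loss that can be charged to well-located ends.

**Lemma 8.** *Let $H$ be a cover. One can choose one end of $H$ at each leaf, called* primary, *and* mark *$b\le b(H)$ of the other ends, such that*

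1. *$|T|-|M|\le |H|+b$, and*
2. *each marked end is at a non-leaf vertex of $W_\ell$ for some bad link $\ell$.*

The third lemma pays for the contractions.

**Lemma 9.** *Let $H$ and $b$ be as in Lemma 8. For every $\beta\in[\tfrac12,1]$, the final value of $P$ satisfies*
$$P\le 2\beta|H|+(1-\beta)\big(|T|-|M|\big)-(2\beta-1)\,b .$$

*Proof of Theorem 5.* By Lemmas 7, 8, and 9, the returned cover $J$ satisfies
$$|J|\le P\le(1+\beta)|H|+(2-3\beta)\,b\qquad\text{for all }\beta\in[\tfrac12,1].$$
Take $\beta=\tfrac23$ and $\beta=\tfrac12$, and use $b\le b(H)$. ∎

We use the following standard uncrossing fact repeatedly. It takes the place of the laminar dual solution in [CTZ22].

**Fact.** *In an inclusion-wise minimal directed cover of an intersecting family, no two arcs have the same head.*

*Proof.* Suppose that two arcs $a$ and $a'$ have head $v$. By minimality, there is a member $A$ entered only by $a$ and a member $A'$ entered only by $a'$. Both contain $v$, so $A\cup A'$ is a member. An arc of the cover that enters $A\cup A'$ also enters $A$ or $A'$, so it is $a$ or $a'$, say $a$. Then the tail of $a$ lies outside $A'$ and its head lies in $A'$. This contradicts the choice of $A'$. ∎

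### 2.1 Existence of a good matching (proof of Lemma 8)

Take both orientations of all links in $H$, and let $\vec H$ be an inclusion-wise minimal directed cover among these arcs. By the Fact, each leaf $v$ is entered by exactly one arc of $\vec H$. We declare the end of that link at $v$ to be primary.

Let $N\subseteq H$ consist of the links with two primary ends. Then $N$ is a matching on the leaves. Exactly $|T|-|N|$ links have a primary end, so
$$|T|-|N|\le|H|.$$
Let $b$ be the number of bad links in $N$. The remaining links of $N$ form a matching without bad links, so $|M|\ge|N|-b$. This proves property 1.

Now let $\ell=\{u,v\}\in N$ be bad. Some arc of $\vec H$ enters $W_\ell$. Its head is neither $u$ nor $v$, because the only arcs of $\vec H$ entering these leaves are the two orientations of $\ell$. Its head is therefore a non-leaf vertex of $W_\ell$, and we mark the corresponding end.

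For different bad links $\ell,\ell'\in N$, the sets $W_\ell$ and $W_{\ell'}$ are disjoint, since otherwise their intersection would be a member without a leaf. We have thus marked $b$ different ends, all at non-leaves. This gives property 2 and $b\le b(H)$. ∎

### 2.2 Completing by directed links (proof of Lemma 7)

We first show that a contraction can be undone without paying for the members that cross the contracted set.

**Lemma 10.** *Let $S$ be a member of an intersecting family $\mathcal F$, and let $D$ be an inclusion-wise minimal directed cover of $\mathcal F/S$. Then exactly one arc $e\in D$ has its head in $S$. Suppose that $K$ is a set of arcs with both endpoints in $S$ that enters every member $A\subseteq S$ not entered by $e$. Then $D\cup K$ is a directed cover of $\mathcal F$.*

*Proof.* The first statement follows from the Fact, because the contracted vertex is a member of $\mathcal F/S$.

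Let $B\in\mathcal F$. If $B$ contains $S$ or is disjoint from $S$, then $D$ enters $B$. If $B\subseteq S$, then $e$ or an arc of $K$ enters $B$.

In the remaining case, $B\cap S$ and $B\cup S$ are members, and some arc $a\in D$ enters $B\cup S$. If the head of $a$ lies in $B$, then $a$ enters $B$. Otherwise its head lies in $S\setminus B$, so $a=e$. Then $e$ does not enter $B\cap S$, and hence an arc of $K$ does. The tail of this arc lies in $S\setminus B$, so it enters $B$. ∎

Call an arc *usable* if its head is a free leaf and its link is usable for that leaf. The next lemma supplies the set $K$.

**Lemma 11.** *Let $S$ be a minimal closed member, and let $e$ be an arc entering $S$. There is a set $K$ as in Lemma 10 that consists of*

- *both orientations of the pairs inside $S$, and*
- *at most one usable arc into each free leaf of $S$, with no such arc into the head of $e$.*

*Proof.* Let $\mathcal G$ consist of the members $A\subseteq S$ that are covered by no pair and do not contain the head of $e$. This family is intersecting. Every member $A\subseteq S$ outside $\mathcal G$ is entered by $e$ or covered by a pair. Such a pair lies inside $S$, because $S$ is closed.

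Each $A\in\mathcal G$ is a proper subset of $S$, so it is not closed. Hence a usable arc enters $A$, and the tail of this arc lies in $S$ because $S$ is closed. So the usable arcs with both endpoints in $S$ form a directed cover of $\mathcal G$. Take an inclusion-wise minimal directed cover among them. By the Fact, it has at most one arc into each free leaf. It has no arc into the head of $e$, since no member of $\mathcal G$ contains that vertex. ∎

*Proof of Lemma 7.* Let $S_1,\dots,S_q$ be the contracted sets in order, and let $s_i$ be the leaf created from $S_i$. Let $\mathcal F_i$ be the family after $i$ contractions. We construct directed covers $D_q,\dots,D_0$ of $\mathcal F_q,\dots,\mathcal F_0$.

At the end of the run, no member is closed. The members not covered by a pair form an intersecting family, and each of them is entered by a usable arc. By the Fact, one usable arc per free leaf suffices to enter them all. Let $D_q$ consist of these arcs and both orientations of the remaining pairs. The number of underlying links is at most the increase of $P$ in step 4.

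For $i=q,\dots,1$, delete arcs from $D_i$ until it is a minimal directed cover of $\mathcal F_i$. Let $e_i$ be its unique arc into $s_i$. Choose $K_i$ as follows, with respect to the state just before $S_i$ was contracted.

- If $S_i$ is special and $e_i$ is usable for $s_i$, let $K_i$ consist of both orientations of a link $f$ that certifies this. Every member inside $S_i$ is then entered by $e_i$ or by $K_i$.
- Otherwise, take $K_i$ from Lemma 11, applied to $S_i$ and $e_i$.

By Lemma 10, $D_{i-1}=D_i\cup K_i$ is a directed cover of $\mathcal F_{i-1}$. We return the links underlying $D_0$.

It remains to count them. If $S_i$ is not special, then $K_i$ uses at most $n(S_i)$ links. If $S_i$ is special, then $K_i$ uses one link when $e_i$ is usable, and at most $n(S_i)=2$ links otherwise. So the number of new links exceeds the increase of $P$ only when $S_i$ is special and $e_i$ is not usable, and the excess is then at most one.

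Consider such an index $i$. The restricted leaf $s_i$ is never matched. If it survived until step 4, the only arc ever directed into it would be usable. Hence it is a leaf of a later contracted set $S_j$. This set is not special, because it contains a restricted leaf.

The sets $K_h$ with $i<h<j$ do not touch $s_i$, so $e_i\in D_{j-1}$. An arc of $D_{j-1}$ with head $s_i$ is either $e_j$ or a usable arc of $K_j$. Therefore $e_i=e_j$. By Lemma 11, $K_j$ has no arc into $s_i$, so the unit that $s_i$ contributed to $n(S_j)$ was not spent. This unit pays for the excess. Different indices $i$ use the units of different leaves, so we return at most $P$ links. ∎

### 2.3 Paying for the contractions (proof of Lemma 9)

Fix $H$, its primary and marked ends, and $\beta\in[\frac12,1]$. We distribute credit as follows. The credit is used only in the analysis.

| Object | Initial credit |
|---|---|
| free leaf | $1$ |
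| light pair | $1+\beta$ |
| end of $H$ that is neither primary nor marked | $\beta$ |
| marked end | $1-\beta$ |

The credit of a non-primary end is called a *ticket*. Every ticket is worth at least $1-\beta$. A ticket stays at its vertex until that vertex first becomes part of a contracted set.

There are $2|H|-|T|$ non-primary ends, so the total initial credit is
$$(|T|-2|M|)+(1+\beta)|M|+\beta(2|H|-|T|)-(2\beta-1)b .$$
This equals the bound claimed in Lemma 9. It therefore suffices to pay for every increase of $P$ from this credit. We do so while maintaining the following invariant.

> Every ordinary free leaf holds at least $1$, every light pair holds $1+\beta$, and every heavy pair holds at least $2$. Every restricted leaf holds at least $1+\beta$. It holds at least $2$ if some link of $H$ that covers it is not usable.

The invariant holds initially. Step 2 preserves it, because a new heavy pair takes over the credit of its two leaves. It also pays for step 4.

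Consider a set $S$ chosen in step 3. We need the following count.

**Claim 12.** *Suppose that $S$ contains no restricted leaf and has $t$ free leaves. Then $H$ has at least $t+1$ ends at vertices of $S$ that are not free leaves. Moreover, $t$ of them belong to links inside $S$ that cover the free leaves, and one belongs to a link that covers $S$.*

*Proof.* For each free leaf $x\in S$, choose a link of $H$ that covers $\{x\}$. Its other endpoint lies in $S$, because $S$ is closed. That endpoint is not a free leaf, because step 2 has been exhausted. Hence these $t$ links are distinct. Finally, some link of $H$ covers $S$, and its endpoint in $S$ is not a free leaf because $S$ is closed. ∎

**Special sets.** Let $S$ be special, with light pair $\{u,v\}$ and free leaf $x$. The pair and the leaf hold at least $2+\beta$. We pay 1 for the increase of $P$ and give the rest, including all tickets in $S$, to the new restricted leaf. It then holds at least $1+\beta$, and at least 2 if $S$ contained a ticket.

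Suppose that $S$ contained no ticket. Then the only ends of $H$ in $S\setminus\{x\}$ are the primary ends at $u$ and $v$. By Claim 12, one of them belongs to a link $f$ inside $S$, and the other to a link $e$ covering $S$.

Every link of the current instance with an endpoint in $S$ has an endpoint in $S\setminus\{x\}$, because $S$ is closed. So $e$ and $f$ are the only links of $H$ in the current instance that touch $S$. Since $H$ is a cover, $\{e,f\}$ covers all members contained in $S$. Thus $e$, the only link of $H$ covering $S$, is usable, and the invariant holds.

**Other sets.** Let $S$ be non-special. We pay for the increase $n(S)$ by taking one unit from each pair and each free leaf in $S$. We must show that at least one unit remains in $S$ for the new ordinary leaf. At this point, each heavy pair still holds at least 1, and each light pair and each restricted leaf still holds at least $\beta$.

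If $S$ contains a heavy pair, we are done. We are also done if the light pairs and restricted leaves in $S$ number at least two in total, since $2\beta\ge1$. Three cases remain.

*Case 1: $S$ contains one restricted leaf $s$ and no pair.* Take a link of $H$ that covers $S$. Its endpoint in $S$ is not an ordinary free leaf, because $S$ is closed. If this endpoint is $s$, then the link is not usable, so $s$ still holds at least 1. Otherwise, the endpoint is a non-leaf vertex and carries a ticket. The remaining credit is then at least $\beta+(1-\beta)=1$.

*Case 2: $S$ contains one light pair, no other pair, and no restricted leaf.* Let $t$ be the number of free leaves in $S$. If $t=0$, then the preimage of $S$ is an original member whose only leaves are those of the pair. The pair would then be a bad link, contrary to the choice of $M$. Since $S$ is not special, we conclude that $t\ge2$.

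By Claim 12, there are at least three ends at the two matched leaves and the non-leaf vertices of $S$. At most two of them are primary, so $S$ contains a ticket. Again the remaining credit is at least $\beta+(1-\beta)=1$.

*Case 3: $S$ contains no pair and no restricted leaf.* Every member contains a leaf, so $S$ has at least one free leaf. By Claim 12, there are at least two ends at non-leaf vertices of $S$. We show that no such end is marked. Their tickets are then worth at least $2\beta\ge1$.

Suppose that a marked end is at a current non-leaf vertex $y\in S$. By Lemma 8, $y\in W_\ell$ for some bad link $\ell=\{u,v\}$. Viewed in the original instance, $S\cap W_\ell$ is a member, so it contains $u$ or $v$, say $u$. Let $x$ and $x'$ be the current leaves containing $u$ and $v$, respectively. Then $x\in S$.

- If $x=x'$, then the preimage of $x$ is a member containing $u$ and $v$. It therefore contains $W_\ell=\operatorname{cl}(\{u,v\})$, and hence $y$. This is impossible, since $y$ is a current non-leaf vertex.
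- If $x\ne x'$, then $\ell$ is a usable link of the ordinary free leaf $x$. Since $S$ is closed, $x'\in S$, so $x'$ is an ordinary free leaf too. Then $\ell$ joins two ordinary free leaves, which is impossible after step 2.

The invariant is thus preserved in every case, which proves Lemma 9. ∎

## 3 Applications

*Proof of Corollary 2.* Let $G$ be a mixed graph on $V$ with root $r$ and rooted connectivity $\lambda$. For $S\subseteq V$, let $\varrho(S)$ be the number of directed edges entering $S$ plus the number of undirected edges with exactly one endpoint in $S$. By Menger's theorem, $\lambda$ is the minimum of $\varrho(S)$ over all nonempty $S\subseteq V\setminus\{r\}$. Hence a link set raises the rooted connectivity if and only if it covers
$$\mathcal F=\{S\subseteq V\setminus\{r\}\ :\ S\neq\emptyset,\ \varrho(S)=\lambda\}.$$

If $A,B\in\mathcal F$ intersect, then submodularity gives $\varrho(A\cap B)+\varrho(A\cup B)\le2\lambda$. Both terms are at least $\lambda$, so $\mathcal F$ is intersecting.

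To compute $\operatorname{cl}(X)$ for $X\subseteq V\setminus\{r\}$, find a maximum flow from $r$ to $X$. If its value exceeds $\lambda$, then no member contains $X$. Otherwise, $\operatorname{cl}(X)$ is the smallest sink side of a minimum cut. Theorem 1 now applies. ∎

A family is *symmetric crossing* if it is closed under complements, and if it contains $A\cap B$ and $A\cup B$ whenever two members $A,B$ satisfy $A\cap B\ne\emptyset$ and $A\cup B\ne V$. As in [Nut20], we assume that such a family comes with an oracle. Given vertices $s,t$ and an edge set, it returns the minimal member that contains $s$, avoids $t$, and is not covered by the edge set, if there is one.

**Corollary 13.** *Covering a symmetric crossing family by a minimum number of links admits a 5/3-approximation, and a 3/2-approximation if all endpoints of links lie in minimal members. Making a connected graph 2-vertex-connected by a minimum number of links from a given set admits a 5/3-approximation.*

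*Proof.* Fix a vertex $r$ in a minimal member $R$. The members avoiding $r$ form an intersecting family, and by symmetry it has the same covers as the whole family. Its oracle $\operatorname{cl}(X)$ is obtained by taking $s\in X$, $t=r$, and a star on $X$ as the edge set. Theorem 1 gives the factor 5/3.

For the factor 3/2, suppose that all endpoints of links lie in minimal members. Each minimal member that avoids $r$ is a leaf of the rooted family. We claim that each minimal member $R'$ containing $r$ is disjoint from all members avoiding $r$. Indeed, if a member $A$ avoids $r$ and meets $R'$, then $V\setminus A$ and $R'$ intersect in $r$. If their union is not $V$, then $R'\setminus A$ is a member properly contained in $R'$. If their union is $V$, then $A$ is properly contained in $R'$. Both contradict minimality.

So every endpoint of a link is a leaf of the rooted family or lies in none of its members. By Lemma 8, a marked end is at a non-leaf vertex of a member, so no end is marked and $b=0$. The proof of Theorem 5 with $\beta=\frac12$ gives the factor 3/2.

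The last statement follows from [Nut20, Theorem 1], which states that an $\alpha$-approximation for covering symmetric crossing families yields an $\alpha$-approximation for making a connected graph 2-vertex-connected. ∎

## A Implementation with the oracle

The leaves are the inclusion-wise minimal sets among the sets $\operatorname{cl}(\{x\})$ for $x\in V$. A link $\{u,v\}$ between leaves is bad exactly if $\operatorname{cl}(\{u,v\})$ exists and contains no third leaf.

All other tests reduce to one subroutine. Given a vertex $x$ and an arc set $D$, it finds the smallest member $C_D(x)$ of the current family that contains $x$ and is not entered by $D$. Start with $X=\{x\}$ and repeat the following three operations until $X$ no longer changes:

- add every contracted set that $X$ meets,
- add the tail of every arc of $D$ whose head lies in $X$, and
- replace $X$ by $\operatorname{cl}(X)$.

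Every candidate member contains $X$ throughout. So if the oracle fails, $C_D(x)$ does not exist, and otherwise the final set is $C_D(x)$. There are at most $|V|$ rounds.

The subroutine is used as follows.

- **Finding a minimal closed member.** Let $D$ consist of the usable arcs and both orientations of all pairs. The closed members are exactly the members not entered by $D$. A smallest set among the $C_D(x)$ is therefore a minimal closed member.
- **Testing a directed cover.** An arc set $D$ is a directed cover if and only if no $C_D(x)$ exists. It enters all members contained in $S$ if and only if no $C_D(x)$ with $x\in S$ is contained in $S$. This allows us to compute the minimal directed covers in Section 2.2.
- **Determining usable links.** Apply the second test to both orientations of $e$ and $f$, for each of the at most $|L|^2$ choices.

Hence Algorithm 1 needs one maximum matching computation and polynomially many further steps and oracle calls.
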